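\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Que}[Thm]{Question}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\inv}{\operatorname{inv}}

\begin{document}

\title{Positivity for cores of multipartitions with a fixed charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gerber and Norton extended the Granville--Ono theorem to certain sums, over charges, of the generating functions of $(e,\bs)$-cores. They treated individual charges $\bs$ for a few values $e\leq 6$. We study individual charges of any level $\ell$. If the multiplicities of the residues of $\bs$ have greatest common divisor $1$ and maximum $M$, we show that there is an $(e,\bs)$-core of every size $n\geq (M-1)(\ell-1)$, provided that $e\geq 20\ell$ or that $e$ is large in terms of $M$. The bound on $n$ is optimal for every $M$. We also decide when cores of all sizes exist in level $2$, and in levels $3$ and $4$ when $\ell$ divides $e$.
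\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By a theorem of Granville and Ono \cite{GO}, $e$-core partitions of all sizes exist exactly when $e\geq4$. In level $\ell$, the role of $e$-cores is played by the $(e,\bs)$-cores of Jacon and Lecouvey \cite{JL}, which index the defect $0$ blocks of cyclotomic Hecke algebras. Here $e\geq 2$, and the \emph{charge} $\bs\in\Z^\ell$ will always satisfy $s_1\leq\dots\leq s_\ell\leq s_1+e$, since otherwise there are no cores. Let $c_{e,\bs}(n)$ be the number of $(e,\bs)$-cores of size $n$. We call $\bs$ \emph{universal} if $c_{e,\bs}(n)>0$ for all $n\in\N=\{0,1,2,\dots\}$.

For $e=d\ell$, Gerber and Norton \cite{GN} proved positivity theorems for cocores and spetsial $d$-cores. Their generating functions are sums, over several charges, of shifts of the series $\sum_n c_{e,\bs}(n)q^n$. They studied the individual summands for $(\ell,e)=(2,2),(2,4),(2,6),(3,3),(4,4)$, left three of these cases as conjectures, and asked about other parameters \cite[Table 2 and \S5.4]{GN}. This paper takes up that question.

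\medskip

\textbf{Positivity and main results.} Let $m_i$ be the number of entries of $\bs$ congruent to $i$ modulo $e$, and let $M=\max_i m_i$. We call $\bs$ \emph{primitive} if $\gcd(m_1,\dots,m_e)=1$. Dividing all the $m_i$ by a common factor divides all sizes by that factor, so it is enough to study primitive charges. A primitive charge can still miss some sizes. Our first theorem bounds them.

\begin{Main}\label{A}
Let $\bs$ be primitive. Then
\[ c_{e,\bs}(n)>0\quad\text{for all } n\geq (M-1)(\ell-1) \]
under either of the following hypotheses:
\begin{enumerate}
\item $e\geq 20\ell$;
\item $e\geq e_0(M)$, where $e_0(M)$ depends only on $M$, and $e_0(1)=26$.
\end{enumerate}
For every $M\geq2$ and $e\geq 3$, there is a primitive charge of level $\ell=2M+1$ and largest multiplicity $M$ with no core of size $(M-1)(\ell-1)-1$.
\end{Main}

Thus the bound holds for all but finitely many $e$ and $(m_i)$ once either the level or the largest multiplicity is fixed. Our second theorem includes the small values of $e$.

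\begin{Main}\label{B}
\begin{enumerate}
\item A charge of level $2$ is universal if and only if $e\geq4$ and $s_1\not\equiv s_2 \bmod e$.
\item Let $\ell\in\{3,4\}$ and $e=d\ell$ with $d\geq2$. A charge is universal if and only if it is primitive.
\item Let $\ell\geq5$ and $e=d\ell$ with $d\geq1$. Every charge with $M=1$ is universal.
\item For $e=4$, the charge $(0,0,1,2)$ is universal.
\end{enumerate}
\end{Main}

Parts (1) and (4) prove the three conjectural entries of \cite[Table 2]{GN}. Together with that table, Theorem \ref{B} decides universality for all charges with $2\leq \ell\leq4$ and $\ell\mid e$. Table \ref{tab} shows where each result is proved. No proof uses a computer.

\begin{table}[h]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lllll}
\hline
$\ell$ & $e$ & Charges & $c_{e,\bs}(n)>0$ for & Reference\\
\hline
any & $e\geq26$ & $M=1$ & all $n$ & Theorem \ref{thm26}\\
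any & $e\geq20\ell$ & primitive & $n\geq(M-1)(\ell-1)$ & Theorem \ref{thm20}\\
any & $e\geq e_0(M)$ & primitive & $n\geq(M-1)(\ell-1)$ & Theorem \ref{thmM}\\
$\geq5$ & $\ell\mid e$ & $M=1$ & all $n$ & Theorem \ref{thm5}\\
$3,4$ & $\ell\mid e$, $e>\ell$ & primitive & all $n$ & Theorem \ref{thm34}\\
$2$ & $e\geq4$ & primitive & all $n$ & Theorem \ref{thm2}\\
\hline
\end{tabular}
\smallskip
\caption{Positivity results for a single charge}\label{tab}
\end{table}

\textbf{Earlier work.} Besides \cite{GN}, the closest work is that of Chapelier-Laget, Gerber, Jacon and Lecouvey \cite{CGJL}. Using a theorem of Hall, they proved that $(0,1,\dots,e-1)$ is universal for $e\geq5$. This is the case $d=1$ of Theorem \ref{B}(3), and Lemma \ref{hall} adapts their argument. They also conjectured universality for charges with consecutive residues, a special family of charges with $M=1$. The device of moving pairs of coordinates in opposite directions goes back to the level $1$ proofs in \cite{GO,Kiming}.

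\medskip

\textbf{Applications in representation theory.} Each of our theorems produces defect $0$ blocks of cyclotomic Hecke algebras, see Corollary \ref{hecke}. In particular, we determine all the parameters $(e,\bs)$ for which the Hecke algebras of type $B$ have such a block in every rank.

\section{Cores, periodic sequences, and sums of squares}

Intervals consist of integers. For $X,Y\subseteq\Z$ we write $X+Y$ for the sumset and $kX=\{kx\mid x\in X\}$. In a word, exponents denote repeated letters.

\subsection{Charged cores as periodic sequences}

Given an $\ell$-partition $(\lambda^1,\dots,\lambda^\ell)$, set $B_j=\{\lambda^j_k-k+1+s_j\mid k\geq1\}$. It is an \emph{$(e,\bs)$-core} when
$B_1\subseteq\dots\subseteq B_\ell\subseteq B_1+e$ \cite[Proposition 2.16]{JL}. In that case, define $B_j$ for all $j\in\Z$ by $B_{j+\ell}=B_j+e$, and put $t_i=\min\{j\mid i\in B_j\}$. Then
\[ t_{i+e}=t_i+\ell \qquad (i\in\Z). \]
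We call such an integer sequence a sequence of \emph{type $(e,\ell)$}. Conversely, any such sequence defines a core for some charge, by $B_j=\{i\mid t_i\leq j\}$. We identify cores with their sequences. The $t_i$ are the \emph{letters} of $t$, and the differences $t_{i+1}-t_i$ are its \emph{steps}. All modifications of a sequence are extended periodically.

The size of $\lambda^j$ is the number of pairs $i<i'$ with $t_{i'}\leq j<t_i$. Hence the size of the core is
\begin{equation}\label{sizeinv}
|t|=\sum_{i=1}^e\sum_{i'>i}\max(t_i-t_{i'},0).
\end{equation}
The empty multipartition gives a weakly increasing sequence $t^0$ with steps $t^0_{i+1}-t^0_i=m_i$. The next lemma is a version of the known polynomial formula for the size, see \cite{GKS} in level $1$ and \cite{CGJL} in general.

\begin{Lem}\label{orbit}
A sequence $t$ of type $(e,\ell)$ is an $(e,\bs)$-core if and only if $(t_1,\dots,t_e)$ and $(t^0_1,\dots,t^0_e)$ have the same sum and the same multiset of residues modulo $\ell$. Swapping $t_i$ and $t_{i+1}$ adds $t_{i+1}-t_i$ to the size. Up to an additive constant depending only on $(e,\bs)$, the size is
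\begin{equation}\label{size}
\frac{e}{2\ell}\sum_{i=1}^e t_i^2-\sum_{i=1}^e i\,t_i .
\end{equation}
\end{Lem}

\begin{proof}
A swap moves a total of $|t_{i+1}-t_i|$ elements of $B_1,\dots,B_\ell$ by one place, to the right if $t_i<t_{i+1}$ and to the left otherwise. So it preserves the charge and changes the size as stated. Swaps that decrease the size lead from any $(e,\bs)$-core to $t^0$. The cores therefore form the orbit of $t^0$ under the affine symmetric group. This group acts by permuting $(t_1,\dots,t_e)$ and adding vectors of $\ell\Z^e$ with sum $0$, which gives the first claim. Finally, a direct computation shows that each swap, including the one at $i=e$, adds $t_{i+1}-t_i$ to \eqref{size}.
\end{proof}

We write $S(t)$, or just $S$, for the set of sizes in the orbit of $t$. Shifting the indices, adding a constant to $t$, or replacing $t_i$ by $-t_{-i}$ preserves sizes. Thus $S$ depends only on $(m_1,\dots,m_e)$ up to rotation and reversal. Multiplying $t$ by a positive integer multiplies $\ell$, the $m_i$ and $S$ by that integer.

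A \emph{window} is a word formed by $e$ consecutive letters of $t^0$. A \emph{run} is a maximal block of consecutive equal letters. For a finite word $w$, set
\[ \inv(w)=\sum_{i<j}\max(w_i-w_j,0). \]
By Lemma \ref{orbit}, every rearrangement $w$ of a window gives a core of size $\inv(w)$. Rearrangements of disjoint blocks of $t^0$ contribute additively to the size.

Suppose that $e=de'$ with $e'\geq2$. For $1\leq c\leq d$, the subsequence $t^{(c)}=(t_{c+d(i-1)})_{i\in\Z}$ has type $(e',\ell)$. Put
\[ \Sigma_d(t)=S(t^{(1)})+\dots+S(t^{(d)}). \]

\begin{Lem}\label{split}
Let $\nu=\sum_c|t^{(c)}|$. Then $|t|-d\nu+d\,\Sigma_d(t)\subseteq S$. In particular, if $\Sigma_d(t)$ is stable under adding $k$, then $|t|+dk\N\subseteq S$.
\end{Lem}

\begin{proof}
Move each $t^{(c)}$ within its own orbit. By Lemma \ref{orbit}, the sequence $t$ stays in its orbit, and $|t|$ changes by $d$ times the change in $\nu$. The last claim follows because $\nu\in\Sigma_d(t)$.
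\end{proof}

\subsection{Sums of squares and triangular numbers}

We use Lagrange's four-square theorem and the following two classical results.

\medskip

\emph{Three-square theorem} (Legendre, Gauss \cite[Art.~291]{Gauss}). A positive integer is a sum of three squares unless it has the form $4^j(8k+7)$. If it is not $0$, $4$ or $7$ modulo $8$, the three squares can be chosen without a common factor.

\medskip

\emph{The form $x^2+y^2+3z^2$} (see \cite{Dickson}) represents every positive integer not of the form $9^j(9k+6)$.

\medskip

We also need Cauchy's lemma, in the following form.

\begin{Lem}\label{cauchy}
Let $A\equiv b \bmod 2$. There is $x\in\Z^4$ with $\sum x_i^2=A$ and $\sum x_i=b$ if and only if $4A-b^2=U^2+V^2+W^2$ for some integers $U,V,W$. After changing the sign of $W$ if necessary, one can take
\begin{equation}\label{had}
4x=(b+U+V+W,\ b+U-V-W,\ b-U+V-W,\ b-U-V+W).
\end{equation}
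In particular, $x$ exists if $A$ and $b$ are odd and $b^2<4A$.
\end{Lem}

\begin{proof}
Under the change of variables \eqref{had}, we have $\sum x_i=b$ and $4\sum x_i^2=b^2+U^2+V^2+W^2$, and $U,V,W$ are integers when $x$ is integral. Conversely, $U,V,W$ have the parity of $b$, so the entries in \eqref{had} are congruent modulo $4$. If $b$ is odd, a choice of sign makes them divisible by $4$. If $b$ is even, then $(b+U+V+W)/2\equiv A\equiv0\bmod 2$. For the last claim, note that $4A-b^2\equiv3\bmod 8$.
\end{proof}

Let $\square$ be the set of squares and $\Delta$ the set of triangular numbers. Put
\[ L=\{u^2+uv+v^2\mid u,v\in\Z\},\qquad C=\{n\in\N\mid 3n+1\in L\}. \]
It is known that $C$ is the set of sizes of $3$-core partitions \cite{GKS,GO}. We also have
\begin{equation}\label{LC}
L=\Big\{\tfrac12\textstyle\sum y_i^2 \ \Big|\ y\in\Z^3,\ \sum y_i=0\Big\},\qquad
C=\Big\{\tfrac12\big(\textstyle\sum y_i^2-1\big)\ \Big|\ y\in\Z^3,\ \sum y_i=1\Big\}.
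\end{equation}
The first equality is clear. For the second, put $u=y_1-y_2$ and $v=y_2-y_3$. Then $3\sum y_i^2-1=2(u^2+uv+v^2)$, and $(u,v)$ ranges over the pairs with $u-v\equiv1\bmod3$. Up to sign, these are all the pairs with $u^2+uv+v^2\equiv 1\bmod 3$.

\begin{Lem}\label{sums}
Each of the following sets equals $\N$:
\begin{gather*}
\square+\square+2\Delta,\quad \square+2\Delta+2\Delta,\quad \Delta+\Delta+2\square,\quad \Delta+\Delta+\Delta,\quad \Delta+\Delta+4\Delta,\\
C+\square,\quad C+C,\quad C+L,\quad L+L,\quad C+3C.
\end{gather*}
Moreover, $\square\subseteq C$ and $L+3C=\{n\in\N\mid n\not\equiv2\bmod3\}$.
\end{Lem}

\begin{proof}
For the first line, write $4n+1$, $4n+2$, $8n+2$, $8n+3$ and $8n+6$, respectively, as sums of three squares.

The set $L$ contains every $x^2+3y^2$, satisfies $3L\subseteq L$, and has no element congruent to $2$ modulo $3$. In particular $\square\subseteq L$ and $\square\cup(\square+1)\subseteq C$. In a representation $9n+3=x^2+y^2+3z^2$, both $x$ and $y$ are divisible by $3$, so $n-(x/3)^2\in C$. This handles $C+\square$, $C+C$ and $C+L$.

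If $n\not\equiv2\bmod 3$, write $n+1=x^2+y^2+3z^2$ with $3\nmid x$. Then $n\in\square+3C$ and $n+1\in L+L$. The remaining claims follow.
\end{proof}

\subsection{Two theorems on permutations and cyclic groups}

\begin{Thm}[Hall \cite{Hall}]\label{Hall}
If $b_1,\dots,b_\ell\in\Z/\ell\Z$ have sum $0$, they can be reordered so that the elements $b_i+i$ are pairwise distinct.
\end{Thm}

\begin{Thm}[Grynkiewicz, Philipp and Ponomarenko {\cite[Theorem 1.1]{GPP}}]\label{GPP}
Let $b_1,\dots,b_k$ be elements of a finite abelian group $G$ whose differences generate $G$. If $k\geq|G|+1$, then every element of $G$ equals $\sum_i i\,b_{\pi(i)}$ for some permutation $\pi$.
\end{Thm}

\section{Charges with distinct residues}

We obtain long intervals of sizes by rearranging a window. We then show that one suitable interval of length $e\ell$ gives all larger sizes.

\subsection{Rearrangements of a word}

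For a weakly increasing word $P$, let $I(P)$ be the set of values of $\inv$ on its rearrangements. Its largest element is $R(P)=\sum_{i<j}(P_j-P_i)$. Reversing words shows that $I(P)=R(P)-I(P)$. In a word of length $K$, the $j$-th step contributes to $R(P)$ with coefficient $j(K-j)$. Averaging over the $e$ starting positions, we see that for each $K\leq e$, some block $P$ of $K$ consecutive letters of $t^0$ satisfies
\begin{equation}\label{avg}
R(P)\geq\frac{\ell}{e}\binom{K+1}{3}.
\end{equation}
We call $P$ \emph{exceptional} if, up to adding a constant, it equals $0\,1^k\,2$ with $k\geq1$. In that case $R(P)=2k+2$, and $I(P)$ contains $[0,k]$ and hence $[k+2,2k+2]$.

\begin{Lem}\label{word}
Let $P$ be weakly increasing with all steps at most $M$.
\begin{enumerate}
\item Consecutive elements of $I(P)$ differ by at most $2M$.
\item If $M=1$ and $P$ is not exceptional, then $I(P)=[0,R(P)]$.
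\end{enumerate}
\end{Lem}

For words with distinct letters, (2) is known, see \cite{SU}.

\begin{proof}
We use induction on the length, words of length at most $2$ being clear. Let $P'$, $P''$ and $P^\circ$ be obtained by deleting the last letter, the first letter, and both. Let $\omega$ be the last letter minus the first. Then $I(P)$ contains $I(P')$, $I(P'')$ and $R(P)-I(P'')$. Moreover,
\[ R(P)-R(P')-R(P'')=\omega-R(P^\circ)\leq2M. \]
This proves (1).

It also proves (2) when $P'$ and $P''$ are not exceptional, unless $\omega-R(P^\circ)=2$. That equality forces both outer steps to be $1$, and $P^\circ$ to be constant or of length $2$. Then $P$ or $P'$ is exceptional.

By symmetry, it remains to treat $P=0\,1^k\,2\,x$ with $x\in\{2,3\}$. Here $I(P')$ contains $[0,2k+2]\setminus\{k+1\}$. If $x=2$, then $R(P)=3k+4$ and $k+1\in I(P'')=[0,2k]$. If $x=3$, then $R(P)=4k+6$, and the words $1^k\,0\,3\,2$ and $1\,3\,0\,1^{k-1}\,2$ give $k+1$ and $2k+3$. In both cases the symmetry of $I(P)$ gives the other values.
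\end{proof}

\subsection{Dominoes and positivity for $e\geq26$}

A \emph{domino} of step $\mu$ in $t$ is a pair of positions $(i,i+1)$, taken modulo $e$, with $t_{i+1}-t_i=\mu$. For $x\in\Z$, replace these two letters by $t_i+\ell x$ and $t_{i+1}-\ell x$. By Lemma \ref{orbit}, the result is again an $(e,\bs)$-core, and the size changes by
\begin{equation}\label{domino}
e\ell\,(x^2+\gamma x),\qquad\text{where }\gamma=\frac1e-\frac{\mu}{\ell}.
\end{equation}
The changes from disjoint dominoes add up.

\begin{Prop}\label{period}
Fix integers $\mu_1,\dots,\mu_5$ and put $\gamma_j=1/e-\mu_j/\ell$. Assume one of the following:
\begin{enumerate}
\item $\mu_1=\mu_2=\mu_3=\mu_4$, and $|\gamma_j|\leq1/2$ for all $j$;
\item $\mu_1=\mu_2=\mu_3$, $\mu_4=\mu_5$, and $|\gamma_1|\leq1/4$.
\end{enumerate}
Suppose that every integer in $[n_0,n_0+e\ell)$ is the size of a core having five disjoint dominoes of steps $\mu_1,\dots,\mu_5$. Then $S$ contains every $n\geq n_0$.
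\end{Prop}

\begin{proof}
We claim that for every $A\geq1$ there is $x\in\Z^5$ with $\sum x_j^2=A$ such that $\theta=\sum\gamma_jx_j$ satisfies $|\theta|\leq1/2$.

In case (1), take $x_5=0$ if $A$ is odd, and $x_5=\pm1$ with $\gamma_1\gamma_5x_5\leq0$ if $A$ is even. Then use Lemma \ref{cauchy} with $b=1$ for the first four coordinates. In case (2), write $\lfloor(A-1)/2\rfloor=c+z^2$ with $c\in C$, by Lemma \ref{sums}. By \eqref{LC}, there is $y\in\Z^3$ with $\sum y_i=1$ and $\sum y_i^2=2c+1$. Take $x=(y_1,y_2,y_3,z,-z)$ if $A$ is odd, and $x=(1-y_1,1-y_2,1-y_3,z,-z)$ if $A$ is even. Then $\theta\in\{\gamma_1,2\gamma_1\}$, and the claim is proved.

Now write $n\geq n_0+e\ell$ as $n'+e\ell A$ with $n'\in[n_0,n_0+e\ell)$ and $A\geq1$. Replacing $x$ by $-x$ if necessary, we may assume that the integer $n'-e\ell\theta$ also lies in $[n_0,n_0+e\ell)$. Applying \eqref{domino} to the five dominoes of a core of that size gives a core of size $n$.
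\end{proof}

\begin{Thm}\label{thm26}
If $e\geq26$, every charge with $M=1$ is universal.
\end{Thm}

\begin{proof}
We have $\binom{e-9}{3}\geq e^2$ for $e\geq26$. By \eqref{avg}, some block $P$ of $e-10$ letters has $R(P)\geq e\ell$. It is not exceptional, since that would give $\ell\geq2$ and $R(P)<2e$. By Lemma \ref{word}, rearranging $P$ gives every size in $[0,e\ell]$.

The other ten positions form five fixed dominoes, each of step $0$ or $1$. Those of step $0$ have $\gamma=1/e$. If $j\geq1$ of them have step $1$, then $\ell\geq j+1$ because $P$ is not constant, and so these have $|\gamma|=1/\ell-1/e<1/(j+1)$. Proposition \ref{period} applies with $n_0=0$.
\end{proof}

\section{Charges with repeated residues}

When $M\geq2$, a rearrangement of a prescribed size is built in three stages. We first come close to the desired size. We then correct its residue modulo a suitable step $a$ of $t^0$. Finally we add a multiple of $a$.

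\subsection{Correcting the residue}

Fix $a\geq1$. An \emph{$a$-word} is a word whose first $a$ letters are equal, together with a possibly empty set of letters called \emph{runners}. Each runner is immediately preceded by a specified block of at least $a$ letters, its \emph{track}. Every letter of a track must be smaller than the runner, and equal to its own left neighbour if it has one. The \emph{step} of a runner is its excess over the letters of its track.

\begin{Lem}\label{residue}
Let $w$ be an $a$-word in which any two letters differ by at most $\ell$. Suppose that the differences of its letters generate $\Z/a\Z$. For every $n\in\Z$ there is a rearrangement $w^*$ with $\inv(w^*)\equiv n\bmod a$ and the following properties.
\begin{enumerate}
\item Each runner is still immediately preceded by an initial part of its track, and the tracks lose at most $a-1$ letters in total.
\item We have $-(a-1)\ell\leq\inv(w^*)-\inv(w)\leq2(a-1)\ell$.
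\item If there are no runners, $w^*$ is obtained from $w$ by at most $a-1$ swaps of adjacent letters.
\item If $w$ is weakly increasing and has at least two runners, all with steps in $[a,M]$, then $\inv(w^*)\leq(a-1)(\ell-a+M)$.
\end{enumerate}
\end{Lem}

\begin{proof}
We may assume that $w_1=0$. Put $g_0=a$. As long as $g_{i-1}>1$, let $z_i$ be the leftmost letter not divisible by $g_{i-1}$, and put $g_i=\gcd(g_{i-1},z_i)$ and $p_i=g_{i-1}/g_i\geq2$. This process ends with $g_r=1$, and $z_1,\dots,z_r$ occur from left to right. We have
\begin{equation}\label{count}
\sum_{i=1}^r i(p_i-1)\leq\sum_{i=1}^r p_1\cdots p_{i-1}(p_i-1)=a-1.
\end{equation}
Mark the runners and the $z_i$. Each marked letter differs from its left neighbour, so none lies in a track or among the first $a$ letters.

An \emph{$i$-move} takes the nearest unmarked letter $u$ to the left of $z_i$ and puts it immediately to the right of $z_i$. Moves preserve the relative order of the marked letters, and that of the unmarked letters. They never bring a new letter to the left of a marked one. So the letters to the left of $z_i$ are always divisible by $g_{i-1}$, and an $i$-move changes $\inv$ by $z_i$ modulo $g_{i-1}$.

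If $\inv\equiv n\bmod g_i$, then at most $p_i-1$ such moves therefore give $\inv\equiv n\bmod g_{i-1}$. We do this for $i=r,r-1,\dots,1$. By \eqref{count} there are at most $a-1$ moves in all. They are possible because $w$ begins with $a$ unmarked letters.

Each move displaces a single unmarked letter. It affects a track only by carrying its last letter past the runner. This proves (1), and shows that no track is ever empty. Hence, in an $i$-move, $u$ passes at most one runner, and then $u$ comes from its track. All other letters passed by $u$ are among $z_1,\dots,z_i$. Passing a letter $z$ adds $z-u$ to $\inv$, and this is positive when $z$ is a runner. Now (2) and (3) follow from \eqref{count}.

For (4), suppose that $u$ passes $z$. Then $z-u$ is the sum of the steps of $w$ between the original positions of $u$ and $z$. These cannot include the steps of two runners, since the first letter of the second track would then still separate $u$ from $z$. So some step of size at least $a$ is omitted, and $z-u\leq\ell-a$. An $i$-move thus adds at most $i(\ell-a)+M\leq i(\ell-a+M)$, and \eqref{count} gives (4).
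\end{proof}

Moving a runner of step $c$ by $x$ places into its track adds $xc$ to the size. The following standard zero-sum argument lets us combine runners with different steps.

\begin{Lem}\label{packets}
Let $1\leq a=c_1\leq\dots\leq c_h$ be integers. Let $k_1,\dots,k_h\in\N$ satisfy $k_1+\dots+k_{j-1}\geq2c_j$ for $2\leq j\leq h$. Then every multiple of $a$ between $0$ and $a(k_1+\dots+k_h-a+1)$ has the form $\sum x_jc_j$ with $x_j\in[0,k_j]$.
\end{Lem}

\begin{proof}
List $k_j$ copies of each $c_j$, in order of increasing $j$. Each of the first $k_1$ terms forms a packet by itself. Add the other terms to a pile one at a time. Whenever the pile has $a$ terms, remove a nonempty subset with sum divisible by $a$, and call it a packet.

A packet formed while reading $c_j$, with $j\geq2$, has sum at most $ac_j$. The earlier packets contain at least $2c_j-(a-1)\geq c_j$ terms, so their total is at least $ac_j$. By induction, unions of packets give all multiples of $a$ up to the total of all packets. At most $a-1$ terms are left over at the end.
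\end{proof}

\subsection{Positivity for $e\geq20\ell$}

\begin{Thm}\label{thm20}
If $\bs$ is primitive and $e\geq20\ell$, then $S$ contains every $n\geq(M-1)(\ell-1)$.
\end{Thm}

\begin{proof}
For $M=1$, use \cite{GO} if $\ell=1$ and Theorem \ref{thm26} otherwise. So let $M\geq2$, which forces $\ell\geq3$. Put $n_0=(M-1)(\ell-1)$ and fix $n\in[n_0,n_0+e\ell)$. Note that $n<(e+\ell)\ell$. By Proposition \ref{period}, it suffices to find a core of size $n$ with five disjoint dominoes of step $0$.

Both cases below use the following observation. A block $P$ of a window can be reversed by adjacent swaps, each adding between $0$ and $\ell$ to $\inv$. Therefore
\begin{equation}\label{coarse}
I(P)\cap(y-\ell,y]\neq\emptyset\quad\text{for every }y\in[0,R(P)].
\end{equation}
Let $k$ be the length of a longest run of $t^0$. There are at most $\ell-1$ runs per period, so $k\geq e/(\ell-1)>20$.

\medskip

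\emph{Case $k>4\ell$.} By symmetry, we may assume that this run consists of zeros, is followed by the letter $a$, and is preceded by $-a'$, where $a\leq a'\leq M$. Since $\bs$ is primitive, there are at least two positive steps per period, so $2a\leq a+a'\leq\ell$. Put $f=2\ell+5\geq11$. From $k\geq\max(21,4\ell+1)$ and $a\leq\lfloor\ell/2\rfloor$ we get $k\geq f+a+4$. So there is a window
\[ 0^{f+2}\;a\;G\;\ell^{\,k-f-2}, \]
in which the letters of $G$ lie in $[a,\ell-a]$, and the last block has at least $a+2$ letters.

For $j\in\{1,2\}$, let $v_j=0^j\,G\,\ell^{\,k-f-2}$. If $v$ is a rearrangement of $v_j$, then $0^{f+2-j}\,a\,v$ has size
\[ N=ja+\inv(v). \]
Moving the displayed letter $a$ to the left adds any multiple of $a$ up to $2a\ell$. Wherever it stops, the initial zeros still contain five disjoint dominoes. It therefore suffices to achieve $N\equiv n\bmod a$ and $n-2a\ell\leq N\leq n$. The differences of the letters of $v_j$ generate $\Z/a\Z$. After reversing words and changing signs, Lemma \ref{residue}(3) thus applies to any rearrangement of $v_j$ that ends in $\ell^{\,a}$.

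Suppose first that $n\geq2a+(a-1)\ell$. Let $P$ be $v_2$ without its last $a$ letters. It has $e-f-1-a$ letters, among them two zeros and at least two letters $\ell$. Hence
\[ R(P)\geq2\ell(e-f-a-3)\geq\ell(2e-5\ell-16)\geq(e+\ell)\ell. \]
By \eqref{coarse}, we can rearrange $P$ so that $n-a\ell<N\leq n-(a-1)\ell$. Lemma \ref{residue}(3) then corrects the residue and changes $N$ by at most $(a-1)\ell$, as required.

Suppose now that $n<2a+(a-1)\ell$, so that $n\leq2a\ell$. Apply Lemma \ref{residue}(3) to $v_1$. We get $v$ with at most $a-1$ inversions and $N\equiv n\bmod a$. It remains to prove that $N\leq n_0+a-1$, because the congruence then forces $N\leq n$.
\begin{itemize}
\item If $a<M$, then $N\leq a+(a-1)\ell\leq a(\ell-1)+a-1\leq n_0+a-1$.
\item If $a=M$, then $a'=M$, and $G$ is nonempty because $\bs$ is primitive. If a letter $\ell$ precedes a letter $0$, then any letter of $G$ is inverted with one of them. So either $v$ has no inversions, or one of its inversions involves $G$ and contributes at most $\ell-a$. In both cases $N\leq(a-1)\ell=n_0+a-1$.
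\end{itemize}

\medskip

\emph{Case $k\leq4\ell$.} Here $20\ell\leq e\leq4\ell(\ell-1)$, so $\ell\geq6$ and $e\geq120$. Put $K=e-11\ell\geq9e/20$. By \eqref{avg}, some block $P$ of length $K$ has
\[ R(P)\geq\frac{\ell K^3}{7e}\geq\frac32\,e\ell\geq(e+\ell)\ell. \]
Let $F$ be the block of $11\ell$ letters that precedes $P$. We choose our runners in $F$.

Cut $F$ into runs and discard the last one, which has at most $4\ell$ letters. Each other run is followed in $F$ by a step $c>0$, and these steps have sum at most $\ell$. Discard the run if its length is at most $c$. Otherwise, take the letter after it as a runner, and take the run without its first letter as the track. Number these runners so that their steps satisfy $c_1\leq c_2\leq\cdots$, and let $k_j\geq c_j$ be the lengths of the tracks.

Choose $j_0$ minimising $\sum_{i<j}k_i-\sum_{i\leq j}(3c_i-1)$. Comparing with $j=1$ and with $j>j_0$ gives
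\[ \sum_{i<j_0}k_i\leq\sum_{i\leq j_0}(3c_i-1)
\qquad\text{and}\qquad
\sum_{j_0\leq i<j}k_i\geq3c_j-1\quad(j>j_0). \]
Discard the runners with $j<j_0$. Their tracks, the short runs, and the omitted first letters account for at most $3\ell$ letters altogether. Renumber the remaining runners from $1$ to $h$, and put $a=c_1$. We now have
\begin{equation}\label{tracks}
k_j\geq a,\qquad k_1+\dots+k_{j-1}\geq3c_j-1\ \ (j\geq2),\qquad k_1+\dots+k_h\geq4\ell.
\end{equation}
Since each $k_j<4\ell$, we have $h\geq2$. Also $ah\leq\ell$, so $2a\leq\ell$.

Use the window that starts with the leftmost remaining track. It contains $P$ and all the runners, and it is an $a$-word however $P$ is rearranged. The step just before this window is $0$, so it contains every positive step of a period. The differences of its letters therefore generate $\Z/a\Z$.

We claim that Lemma \ref{residue} produces a rearrangement of size $N\equiv n\bmod a$ with $n-3a\ell\leq N\leq n$. If $n\geq2(a-1)\ell$, first rearrange $P$ using \eqref{coarse} with $y=n-2(a-1)\ell$, and then use Lemma \ref{residue}(2). If $n<2(a-1)\ell$, apply Lemma \ref{residue}(4) to the window itself. This gives
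\[ N\leq(a-1)(\ell-1)+(a-1)(M-a)+a-1\leq n_0+a-1, \]
and the congruence again forces $N\leq n$. The claim is proved.

The tracks have lost at most $a-1$ letters. By \eqref{tracks}, their new lengths $k_j'$ satisfy the hypothesis of Lemma \ref{packets}, and $\sum k_j'-a+1\geq3\ell$. So we can move the runners to reach size $n$. Each track is then cut into at most two pieces. The number of disjoint dominoes of step $0$ in the tracks is at least
\[ \tfrac12\sum_j(k_j'-2)\geq\tfrac12\big(4\ell-(a-1)-2h\big)\geq\ell\geq6, \]
since $a-1+2h\leq2ah\leq2\ell$.
\end{proof}

\subsection{Bounded multiplicities in arbitrary level}

\begin{Thm}\label{thmM}
For each $M$ there is $e_0(M)$ with the following property. If $e\geq e_0(M)$ and $\bs$ is primitive with largest multiplicity $M$, then $S$ contains every $n\geq(M-1)(\ell-1)$.
\end{Thm}

\begin{proof}
By Theorems \ref{thm26} and \ref{thm20}, we may assume that $M\geq2$ and $\ell>e/20$. So $\ell$ is large when $e$ is. In this proof, ``bounded'' means bounded in terms of $M$, and positions are taken modulo $e$. Some $a\in[1,M]$ occurs at least $\ell/M^2$ times among $m_1,\dots,m_e$.

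For each positive value taken by the $m_i$, choose one index $i$ where it occurs, and reserve the positions $i,\dots,i+M$. The reserved positions form blocks of bounded total length, each with at least $a+1$ letters. By Theorem \ref{GPP} and \eqref{size}, rearranging one block can change the size by any element of the subgroup of $\Z/a\Z$ generated by its steps. These subgroups generate $\Z/a\Z$. Hence every residue modulo $a$ is attained with size at most some bounded number $D$.

Reserve $D+2M$ further disjoint dominoes of step $a$. By swapping the letters in some of them, we obtain every size in $[D,D+2M]$. Reserve five more dominoes of step $a$, and leave them untouched.

The unreserved positions form a bounded number of blocks. The steps inside these blocks add up to $\ell$ minus a bounded amount. So one block $P$ has $r\geq\varepsilon\ell$ distinct letters, where $\varepsilon>0$ depends only on $M$. For large $e$ we get $R(P)\geq\binom{r+1}{3}\geq20\ell^2\geq e\ell$. By Lemma \ref{word}(1), also rearranging $P$ gives every size in $[D,D+e\ell)$. Proposition \ref{period}(1) gives every $n\geq D$. Finally, $D\leq\ell-1$ for large $e$.
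\end{proof}

\subsection{Optimality of the bound}

The next result completes the proof of Theorem \ref{A}.

\begin{Prop}\label{sharp}
Let $M\geq2$ and $e\geq3$. Let $\bs$ have multiplicities $(M,1,M,0,\dots,0)$, so that $\ell=2M+1$. Then $(M-1)(\ell-1)-1\notin S$. If $e=\ell$, no element of $S$ is congruent to $-M$ modulo $\ell$.
\end{Prop}

\begin{proof}
We may take $0^{e-2}\,M\,(M+1)$ as a window. Every core $t$ has exactly one letter $M$ and one letter $M+1$, say at positions $p$ and $p'$. We have $p\not\equiv p'\bmod e$. A swap adds to the size the letter that moves left, and subtracts the letter that moves right. Since $M+1\equiv-M\bmod\ell$, it follows that
\[ |t|\equiv M(p'-p-1)\bmod\ell. \]
Suppose that $|t|\equiv-M\bmod\ell$. Then $\ell$ divides $p'-p$, which is impossible if $e=\ell$. In general, at least $\ell-1$ letters lie between positions $p$ and $p'$. Each is at most $0$ or at least $\ell$. So each forms an inversion with $M$ or $M+1$, with difference at least $M$.

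Formula \eqref{sizeinv} counts inversions up to translation by $e$. A translation class occurs at most twice in our list. If it occurs twice, neither of its letters is divisible by $\ell$, and its difference is at least $2M$. Hence $|t|\geq M(\ell-1)$. But $(M-1)(\ell-1)-1=(M-1)\ell-M$ is smaller than this and is congruent to $-M$.
\end{proof}

\section{Exact results when $\ell$ divides $e$ or equals $2$}

\subsection{The case $e=\ell$}

The number of residues modulo $\ell$ taken by the letters of $t$ is the number of nonzero multiplicities $m_1,\dots,m_e$. The case $\delta=0$ of the next lemma is due to \cite{CGJL}.

\begin{Lem}\label{hall}
Let $t$ have type $(\ell,\ell)$, and suppose that its letters take at least $\ell-1$ residues modulo $\ell$. Let $\delta\in[0,\ell-1]$ be the residue of $\sum_{i=1}^\ell(t_i-i)$. Then
\[ S(t)=\Big\{\tfrac12\big(\textstyle\sum y_i^2-\delta\big)\ \Big|\ y\in\Z^\ell,\ \sum y_i=\delta\Big\}. \]
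In particular, $S(t)=\N$ if $\ell\geq5$, or if $\ell=4$ and $\delta$ is odd.
\end{Lem}

\begin{proof}
After adding a constant to $t$, we may assume that $\sum(t_i-i)=\delta$. If $\delta=0$, then $t_1,\dots,t_\ell$ take each residue once. Otherwise some residue $v$ is missing and $v+\delta$ occurs twice.

Let $y\in\Z^\ell$ have sum $\delta$, and apply Theorem \ref{Hall} to $(y_1-\delta,y_2,\dots,y_\ell)$. It reorders $y$ so that the residues of the $y_i+i$ form a complete system in which one residue $u$ has been replaced by $u+\delta$. Rotating $y$ by one place adds $1$ to all these residues, so we can arrange that $u=v$. By Lemma \ref{orbit}, $(y_i+i)$ then lies in the orbit of $t$. By \eqref{size}, its size is $\frac12\sum y_i^2$ plus a constant. The least size is $0$ and the least value of $\sum y_i^2$ is $\delta$, which proves the formula.

Now suppose that $\ell\geq5$ and $\delta\neq0$, or that $\ell=4$ and $\delta$ is odd. Fix $\ell-4$ coordinates in $\{0,1\}$ so that the other four must have sum $b\in\{1,3\}$. Lemma \ref{cauchy} with $A=2n+b$ gives size $n$. If $\ell\geq5$, $\delta=0$ and $n\geq1$, take $y_5=-1$ and $y_i=0$ for $i>5$, and use $b=1$ and $A=2n-1$.
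\end{proof}

For $e=4$ and $\bs=(0,0,1,2)$, the word $0\,1\,2\,2$ is a window and $\delta$ is odd. This proves Theorem \ref{B}(4).

\subsection{The case $e=d\ell$}

\begin{Thm}\label{thm5}
If $\ell\geq5$ and $e=d\ell$, every charge with $M=1$ is universal.
\end{Thm}

\begin{proof}
By Lemma \ref{hall}, we may assume that $d\geq2$. Take a window $P$ that begins with a longest run. We may assume that its letters are $0,1,\dots,\ell-1$, with $0$ occurring at least twice. Lemma \ref{word} gives $[0,R(P)]\subseteq S$.

Let $n>R(P)$. Rearrange $P$ so that $0,2,3,\dots,\ell-1$ occupy the positions $2d,3d,\dots,\ell d$, and $0,1$ occupy the positions $1,2$. Since $2d-1\geq d+1$, Theorem \ref{GPP} lets us permute the first $2d-1$ letters to obtain a core $t$ with $|t|\equiv n\bmod d$. We have $|t|\leq R(P)<n$. By Lemma \ref{hall}, $S(t^{(d)})=\N$, and Lemma \ref{split} gives $n\in S$.
\end{proof}

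In low level, we start from a short interval of sizes.

\begin{Lem}\label{initial}
If $\bs$ is primitive, $2\leq\ell\leq4$ and $e>\ell$, then $[0,e-1]\subseteq S$.
\end{Lem}

\begin{proof}
At most one multiplicity exceeds $1$. So some nonconstant window $P$ has all steps at most $1$, and $R(P)\geq e-1$. By Lemma \ref{word}, we are done unless $P$ is exceptional, say $P=(-1)\,0^{e-2}\,1$. In that case only $e-1$ is in doubt. The next window is $0^{e-2}\,1\,(\ell-1)$, and its rearrangement $0^{\ell-2}\,1\,0^{e-\ell-1}\,(\ell-1)\,0$ has size $e-1$.
\end{proof}

\begin{Thm}\label{thm34}
If $\ell\in\{2,3,4\}$ and $e=d\ell$ with $d\geq2$, every primitive charge is universal.
\end{Thm}

\begin{proof}
By Lemmas \ref{split} and \ref{initial}, it suffices to show that $\Sigma_d(t)$ is stable under adding $\ell$ for every core $t$. This holds as soon as the sum of some of the sets $S(t^{(c)})$ is stable. We argue in this way except in two small cases of level $2$.

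\medskip

\emph{Case $\ell=2$.} The case $d=2$ is proved in \cite[Table 2]{GN}, so let $d\geq3$. By \eqref{size}, $S(t^{(c)})$ is $\square$ if $t_c$ and $t_{c+d}$ have different parities, and $2\Delta$ otherwise. Lemma \ref{sums} and Lagrange's theorem give stability, unless $d=3$ and all three sets are $\square$. That can only happen for the window $0^3\,1^3$. For this window, the cores
\[ (0,0,1,0,1,1),\qquad(0,1,0,0,1,1),\qquad(-1,1,0,0,1,2) \]
have sizes $1,2,3$. Each has subsequences of both kinds, so $\Sigma_3(t)=\N$. Lemma \ref{split} then gives every positive size.

\medskip

\emph{Case $\ell=3$.} By Lemma \ref{hall} and \eqref{LC}, $S(t^{(c)})$ is $L$ or $C$ if $t^{(c)}$ takes at least two residues. Otherwise it is $3C$. By Lemma \ref{sums}, a sum of two such sets is $\N$, $3\N$ or $\{n\not\equiv2\bmod3\}$. All of these are stable under adding $3$.

\medskip

\emph{Case $\ell=4$.} If $t^{(c)}$ is not primitive, then $S(t^{(c)})$ is $4\N$ or $2\N$, by the results for $e=4$ in levels $1$ and $2$. If $t^{(c)}$ takes exactly three residues, Lemmas \ref{hall} and \ref{cauchy} show that $S(t^{(c)})$ is $\N$ for odd $\delta$, and $\{n\not\equiv3\bmod4\}$ for $\delta=2$. These sets are stable under adding $4$. Up to symmetry, three possibilities remain.
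\[
\begin{array}{lll}
\hline
\text{Multiplicities}&\text{Window}&S(t^{(c)})\text{ contains}\\
\hline
(1,1,1,1)&0\,1\,2\,3&\{0\}\cup(1+2\N)\\
(3,1,0,0)&0\,0\,0\,1&\{0,1\}+2\Delta+8\Delta\\
(3,0,1,0)&0\,0\,1\,1&(2\Delta+2\Delta)\cup(1+8\Delta)\\
\hline
\end{array}
\]
The first row follows from Lemmas \ref{hall} and \ref{cauchy}. For the other two, apply Lemma \ref{split} with $d=2$ to the cores of sizes $0$ and $1$. By \eqref{size}, a sequence of type $(2,4)$ has set of sizes $\Delta$ if its steps are odd, and $4\Delta$ if they are divisible by $4$.

Every set in the table contains $0$ and $1$, so its sum with the first is $\N$. Any sum of two sets from the last two rows is also $\N$, because $\Delta+\Delta+\Delta=\Delta+\Delta+4\Delta=\N$.
\end{proof}

\subsection{Level $2$}

\begin{Thm}\label{thm2}
A charge of level $2$ is universal if and only if $e\geq4$ and $s_1\not\equiv s_2\bmod e$.
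\end{Thm}

\begin{proof}
The second condition says that $\bs$ is primitive, so it is necessary, and we assume it. For $e=2$ we have $S=\square$. Even $e\geq4$ is covered by Theorem \ref{thm34}.

Let $e$ be odd. We may take $(t^0_1,\dots,t^0_e)=0^{e-k}\,1^k$ with $k$ even and $2\leq k\leq e-1$. Put $y_i=et_i-2i+e+1-k$. By Lemma \ref{orbit}, the resulting vectors are, up to order, exactly the $y\in\Z^e$ such that
\begin{equation}\label{ycond}
\textstyle\sum y_i=0,\quad\text{the $y_i$ are distinct modulo $e$,}\quad\text{and exactly $k$ of them are odd.}
\end{equation}
By \eqref{size}, the size $n$ is determined by
\begin{equation}\label{ynorm}
\textstyle\sum y_i^2=4en+\kappa,\qquad\kappa=\frac13\big(k^3+(e-k)^3-e\big).
\end{equation}
Here $\kappa$ is computed from $t^0$, whose vector $y$ consists of two progressions of difference $2$ centred at $0$, of lengths $k$ and $e-k$.

\medskip

\emph{Case $e=3$.} Here $\kappa=2$, so $n\in S$ implies $6n+1\in L$. Since $55\notin L$, we have $9\notin S$. For later use, the vectors $y=(x+1,x,-2x-1)$ show that $\Delta\subseteq S$.

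\medskip

\emph{Case $e=5$.} We have $\kappa=10,20$ for $k=2,4$. By Lemma \ref{initial}, we may assume that $n\geq2$. The integer $80n+4\kappa-125$ is positive and congruent to $3$ modulo $8$. Write it as $U^2+V^2+W^2$ with $\gcd(U,V,W)=1$. It is divisible by $5$, so $(U,V,W)\equiv(0,1,2)\bmod5$ up to order and signs.

Let $(y_1,\dots,y_4)$ be given by \eqref{had} with $b=-5$ and $A=20n+\kappa-25$, and let $y_5=5$. Then $y$ has sum $0$, takes all residues modulo $5$, and satisfies \eqref{ynorm}. Its number of odd entries is positive, even, and congruent to $\kappa$ modulo $4$. So that number is $k$, and \eqref{ycond} holds.

\medskip

\emph{Case $e=7$.} We may assume that $n\geq4$. We look for
\[ y=\Big(\frac{\alpha+U}2,\frac{\alpha-U}2,\frac{\beta+V}2,\frac{\beta-V}2,\frac W2,-\frac W2,-\alpha-\beta\Big), \]
with $\alpha$ and $\beta$ as in the following table. Equation \eqref{ynorm} then prescribes the fifth column.
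\[
\begin{array}{llllll}
\hline
k&\kappa&\alpha&\beta&U^2+V^2+W^2&(U,V,W)\bmod4\\
\hline
2&42&7&-7&56n-14&(\pm1,\pm1,0)\\
4&28&7&-7&56n-42&(\pm1,\pm1,2)\\
6&70&7&-14&56n-203&(\pm1,0,2)\\
\hline
\end{array}
\]
These integers are positive and congruent to $2,6,5$ modulo $8$. So they have representations with $\gcd(U,V,W)=1$, which can be ordered as in the last column. Then $y$ is integral and has exactly $k$ odd entries. The only nontrivial way for three squares to add up to $0$ modulo $7$ is $1+2+4$. Hence $y$ takes all residues modulo $7$, and \eqref{ycond} holds.

\medskip

\emph{Case $e=9$.} Apply Lemma \ref{split} with $d=3$. Each $S(t^{(c)})$ either equals $2C$ or contains $\Delta$, by the case $e=3$. If two of them equal $2C$, their sum is $2\N$. Otherwise $\Sigma_3(t)$ contains $\Delta+\Delta+\Delta$ or $\Delta+\Delta+2\square$, and so equals $\N$. Thus $S+6\subseteq S$, and Lemma \ref{initial} finishes this case.

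\medskip

\emph{Case $e\geq11$.} If $k\leq e-3$, the words
\[ 1^p\,0^j\,1\,0^{e-k-j}\,1^{k-p-1} \]
give every size in $[0,k(e-k)]$, and this interval contains $[0,2e-4]$. If $k=e-1$, we may instead use the windows $0^i\,1\,2^{e-1-i}$. Size $0$ is given by $0^{e-1}\,1$. The rearrangements
\[ 1\,0^{i-1}\,2^j\,0\,2^{e-1-i-j}\qquad(1\leq i\leq4,\ j\text{ even},\ i+j\leq e-1) \]
have size $i+2j$, and they give every size in $[1,2e-4]$.

Each displayed word consists of five constant blocks, some possibly empty, and at least one block has even length. As $e$ is odd, at most three have odd length. So every size in $[0,2e-4]$ is attained by a core with $(e-3)/2$ disjoint dominoes of step $0$. By \eqref{domino},
\[ [0,2e-4]+2J\subseteq S,\qquad\text{where }J=\Big\{e\textstyle\sum x_i^2+\sum x_i\ \Big|\ x\in\Z^{(e-3)/2}\Big\}. \]

By Lemma \ref{cauchy}, $J$ contains $eA\pm1$ for odd $A>0$, and $eA\pm2$ for even $A>0$ not divisible by $8$. If $e\geq13$, a fifth coordinate $\pm1$ gives $eA\pm2$ for all even $A>0$. Now let $e=11$, and let $A$ be a positive multiple of $8$. Lemma \ref{cauchy}, with sum of squares $A\pm1$ and $b=\mp3$, gives $11A\pm8\in J$. If $A\leq16$, then $b=0$ gives $11A\in J$. If $A\geq24$, then sum of squares $A\pm1$ and $b=\mp9$ give $11A\pm2\in J$.

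In all cases, $e-1\in J$ and consecutive positive elements of $J$ differ by at most $e-3$. Hence $S$ contains every $n\geq2e-2$, and only $2e-3$ remains. By \eqref{avg}, some window $P$ has $R(P)\geq(e^2-1)/3>2e-2$. This window is not exceptional, so $2e-3\in I(P)$ by Lemma \ref{word}.
\end{proof}

This completes the proof of Theorem \ref{B}.

\subsection{Defect $0$ blocks and a remaining question}

Let $\xi\in\mathbb{C}$ be a primitive $e$-th root of unity. Let $H_{(e,\bs)}(n)$ be the cyclotomic Hecke algebra of $G(\ell,1,n)$ with parameters $\xi,\xi^{s_1},\dots,\xi^{s_\ell}$. Its defect $0$ blocks correspond to the $(e,\bs)$-cores of size $n$ \cite{JL,CJ}, see also \cite[\S5.4]{GN}. Our theorems therefore translate as follows.

\begin{Cor}\label{hecke}
\begin{enumerate}
\item Under the hypotheses of Theorem \ref{A}, the algebra $H_{(e,\bs)}(n)$ has a defect $0$ block for all $n\geq(M-1)(\ell-1)$.
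\item In type $B$, that is for $\ell=2$, it has a defect $0$ block for every $n$ if and only if $e\geq4$ and $\xi^{s_1}\neq\xi^{s_2}$.
\item If $\xi^{s_1},\dots,\xi^{s_\ell}$ are pairwise distinct, it has a defect $0$ block for every $n$ whenever $e\geq26$, and whenever $e\geq5$ and $\ell\mid e$.
\end{enumerate}
\end{Cor}

The bound on $n$ in Theorem \ref{A} is optimal, but we do not expect the constants $20$ and $26$ to be. Proposition \ref{sharp} shows that the hypothesis $e\geq20\ell$ cannot be weakened to $e\geq\ell$, however large $e$ is. We have not settled the range in between.

\begin{Que}
Let $e\geq5$ and $e>\ell$. Does every primitive charge have a core of each size $n\geq(M-1)(\ell-1)$?
\end{Que}

The answer is yes for $\ell\leq2$. For $M=1$, the results above leave only the finitely many cases with $e\leq25$, $\ell\geq3$ and $\ell\nmid e$.

\end{document}
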